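\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\gftwo}{\mathbb{F}_2}
\newcommand{\al}{\alpha}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\pb}{\bar{p}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}

\title[A Short Proof of the $k$-XORSAT Threshold]
{A Short Proof of the Satisfiability Threshold for \lowercase{$k$}-XORSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In ``constrained'' random $k$-XORSAT, a system of $m$ linear equations over
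$\gftwo$ in $n$ variables is drawn uniformly, subject to each equation having
$k$ variables and each variable occurring at least twice. Pittel and Sorkin,
extending work of Dubois and Mandler for $k=3$, proved that the satisfiability
threshold is $m/n=1$, and that any divergent gap between $m$ and $n$ decides
satisfiability.

We give a short proof of these results, with their error bounds, for all
$k\ge3$ at once and with no numerical computation. One switching argument
handles both repeated variables and small sets of dependent equations, and one
elementary inequality handles all the larger sets. The threshold for the
unconstrained model follows, as usual, from the size of the 2-core.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-XORSAT instance with $m$ equations and $n$ variables is a linear system
$Ax=b$ over $\gftwo$, where $A$ is an $m\times n$ matrix with exactly $k$ ones
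in each row. In the \emph{unconstrained} random model, $A$ is uniform among
these matrices. In the \emph{constrained} model, it is uniform among those that
also have at least two ones in each column. In both, $b\in\gftwo^m$ is uniform
and independent of $A$. We regard $k$ as fixed.

The constrained model is due to Dubois and Mandler~\cite{DM}, who found its
threshold for $k=3$ and deduced the threshold of the unconstrained model.
The following is the main theorem of Pittel and Sorkin~\cite{PSalt,PS}, who
state it for $k\ge4$. Our purpose is to give it a simple proof.

\begin{theorem}\label{main}
Let $k\ge3$, let $Ax=b$ be a random constrained $k$-XORSAT instance, and let
$m,n\to\infty$. If $\lim m/n\in(2/k,1)$, the instance is satisfiable with
probability $1-O(m^{-(k-2)})$. If $\lim m/n>1$, it is satisfiable with
probability at most $2^{-(m-n)}$.
\end{theorem}

One further estimate gives their finer result on the transition window.

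\begin{theorem}\label{sharp}
Let $k\ge3$, let $Ax=b$ be a random constrained $k$-XORSAT instance, and let
$m,n\to\infty$ with $\liminf m/n>2/k$. If $m\le n$, the instance is satisfiable
with probability $1-O(m^{-(k-2)}+2^{-(n-m)})$. If $m\ge n$, it is satisfiable
with probability at most $2^{-(m-n)}$.
\end{theorem}

For $n-m\ge w$, the second error term is $e^{-0.59w}$ in \cite{PSalt} and
$e^{-0.69w}$ in \cite{PS}, so Theorem~\ref{sharp} contains both versions.

Our framework is that of Pittel and Sorkin. Following Kolchin~\cite{Kolchin},
they bound the expected number of sets of rows that sum to zero. They do so in
a model that lets a variable repeat within an equation, using truncated Poisson
column sums. Their bound for sets of $\al m$ rows has free parameters, and the
difficulty is to choose these so that the bound is small. In \cite{PSalt} this
takes four ranges of $\al$, interval arithmetic, and a separate numerical
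verification for $k=3$.

We make a single choice of the parameters. With $\mu=km/n$ and
$q=\mu/(\mu-1)$, it reduces the problem to the inequality
\begin{equation}\label{key}
 \pr\bigl(\Bin(Z,p)\text{ is even}\bigr)\le\bigl(p^q+(1-p)^q\bigr)^{\mu-1},
 \qquad 0\le p\le1,
\end{equation}
where $Z$ is a Poisson variable conditioned to be at least $2$, with
$\ex Z=\mu$. Note that $k$ has disappeared. We prove \eqref{key} by placing a
rational function between its two sides. The other simplification is a
switching lemma, which replaces the Poisson limit theorem used in
\cite{PSalt,PS} to compare models, and also disposes of small sets of rows.
Apart from textbook facts, the proofs of Theorems~\ref{main} and~\ref{sharp}
quote only the local limit theorem for a sum of independent variables.

\subsection*{Other related work}
Independently of Pittel and Sorkin, Dietzfelbinger et al.~\cite{DGMMPR}
obtained the threshold by the second-moment method for the number of solutions.
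Ayre, Coja-Oghlan, Gao and M\"uller~\cite{ACGM} determined the unconstrained
threshold over every finite field by coupling arguments. Coja-Oghlan, Kang,
Krieg and Rolvien~\cite{CKKR} then gave a simplified proof, which combines a
pinning perturbation, an analysis of Warning Propagation, and a moment
computation over its fixed points. The theorems of these last two papers concern
the unconstrained model, and do not give the error bounds or the window above.
On the other hand, they cover all finite fields, while we treat only $\gftwo$.
Gao and Morrison~\cite{GM} have recently studied the problem over finite
commutative rings.

Several of our ingredients are familiar elsewhere. Switchings are a standard
tool for matrices with given line sums; see McKay~\cite{McKay}. Our choice of
parameter is modeled on the saddle-point equations for weight enumerators of
low-density parity-check codes (see, for example, \cite{MMU}), with $\mu$ in the
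role of $k$. Claim~\ref{geometric} is a discrete case of a fact from reliability
theory: a law with increasing failure rate has Laplace transform at most that
of the exponential law with the same mean (see Klefsj\"o~\cite{Klefsjo}). We
have not found \eqref{key} in the literature.

\subsection*{Outline}
Section~\ref{background} reduces the theorems to counting critical row sets.
Section~\ref{spaces} introduces the model with repeated variables and proves
the switching lemma. Section~\ref{counting} bounds the expected number of
critical sets and proves Theorem~\ref{main}, assuming a strict form of
\eqref{key} that is established in Section~\ref{analysis}.
Section~\ref{window} proves Theorem~\ref{sharp}, and
Section~\ref{unconstrained} derives the unconstrained threshold.

\section{Proof background}\label{background}

\begin{remark}\label{unsat}
In either model, $Ax=b$ is satisfiable with probability at most $2^{n-m}$.
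\end{remark}

\begin{proof}
Given $A$, at most $2^n$ of the $2^m$ equally likely vectors $b$ have the
form $Ax$.
\end{proof}

This proves the unsatisfiability assertions of both theorems. For the others we
may assume, through Section~\ref{window}, that $n$ is large and that
\begin{equation}\label{range}
 2+\e\le\mu:=km/n\le k
\end{equation}
for some fixed $\e>0$. In particular $m\le n\le km/2$. Implicit constants depend
only on $k$ and $\e$ unless we say otherwise. We write $\ab=1-\al$ and
$\pb=1-p$, take $0^0=1$, and let $H(\al)=-\ln(\al^{\al}\ab^{\ab})$ be the
entropy function.

A set of rows of an integer matrix is \emph{critical} if its sum is even in
every column. If $A$ has no nonempty critical set, it has rank $m$ over
$\gftwo$, and $Ax=b$ is satisfiable for every $b$.

\section{Probability spaces and a switching lemma}\label{spaces}

Give each of the $m$ rows $k$ labeled \emph{chips}. An \emph{allocation} places
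each chip in one of the $n$ columns, so that every column receives at least two
chips. Let $\CC$ be the set of allocations, with the uniform distribution. The
matrix of an allocation has as its $(i,j)$ entry the number of chips of row $i$
in column $j$. Let $Y_\ell$ be the number of its critical sets of size $\ell$.

Fix two distinct chips $\sigma,\tau$ and a set $R$ of $n$ other chips. For an
allocation in which $\sigma$ and $\tau$ share a column, define $n$
\emph{switchings} as follows.
\begin{enumerate}
\item[(i)] If the column contains a third chip, move $\tau$ to any one of the
$n$ columns (possibly its present one).
\item[(ii)] If it contains only $\sigma$ and $\tau$, exchange the columns of
$\tau$ and any one chip of $R$.
\end{enumerate}
Every column keeps at least two chips, so the result is again an allocation.

\begin{lemma}\label{switch}
If $\EE\subseteq\CC$ is closed under these switchings, then
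\[
 \pr(\EE\cap\{\sigma\text{ and }\tau\text{ share a column}\})
 \le\frac2n\,\pr(\EE).
\]
\end{lemma}

\begin{proof}
A switching of either type can be reconstructed from its result. For type~(i),
return $\tau$ to the column of $\sigma$. For type~(ii), exchange $\tau$ with the
only other chip in the column of $\sigma$. So at most $2|\EE|$ switchings end in
$\EE$. Each allocation in the event on the left is the start of $n$ of them.
\end{proof}

\begin{corollary}\label{transfer}
A random constrained instance is unsatisfiable with probability
$O\bigl(\sum_{\ell=2}^m\ex Y_\ell\bigr)$.
\end{corollary}

\begin{proof}
Let $\EE_i$ be the event that none of the first $i$ rows has two chips in one
column. Take $\sigma,\tau$ in row $i+1$, and any $R$. Then $\EE_i$ is closed
under switchings. Indeed, a chip from the first $i$ rows can move only in a
switching of type~(ii), after which it shares its column with $\sigma$ alone.
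Summing Lemma~\ref{switch} over the pairs of chips in row $i+1$ gives
$\pr(\EE_{i+1})\ge(1-k^2/n)\pr(\EE_i)$. Hence
\[
 \pr(\EE_m)\ge(1-k^2/n)^m=\Omega(1).
\]
Each constrained matrix arises from exactly $(k!)^m$ allocations, so $A$ has the
law of the matrix of an allocation conditioned on $\EE_m$. A single row of $A$
is never critical. Thus $A$ has a nonempty critical set with probability at most
$\sum_{\ell\ge2}\ex Y_\ell/\pr(\EE_m)$.
\end{proof}

To describe the column sums we use the truncated Poisson variable $Z$ with
parameter $\la>0$, given by
\[
 \pr(Z=j)=\frac{\la^j}{j!\,f(\la)}\quad(j\ge2),\qquad f(\la)=e^\la-1-\la .
\]
Its mean $\psi(\la)=\la f'(\la)/f(\la)$ satisfies $\la\psi'(\la)=\Var Z>0$, and
increases from $2$ to $\infty$. We choose $\la=\psi^{-1}(\mu)$. This depends
continuously on $\mu$, and by \eqref{range} it stays in a compact subset of
$(0,\infty)$. Let $Z_1,\dots,Z_n$ be independent copies of $Z$. Their sum has
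mean $km$, and the local limit theorem, which is uniform for $\la$ in such a
compact set (see \cite[equation~(5)]{AFP}), states that
\begin{equation}\label{llt}
 \pr\Bigl(\sum_{j}Z_j=km\Bigr)=\frac{1+o(1)}{\sqrt{2\pi n\Var Z}}
 =\Theta(n^{-1/2}).
\end{equation}

\section{Counting critical sets, and the main theorem}\label{counting}

Throughout, $\al=\ell/m$. Small sets need only the switching lemma.

\begin{lemma}\label{small}
There is a $\delta=\delta(k)\in(0,1/2]$ such that
$\sum_{2\le\ell\le\delta m}\ex Y_\ell=O(m^{-(k-2)})$.
\end{lemma}

\begin{proof}
Let $\ell\le m/2$. If a set of $\ell$ rows is critical, its $k\ell$ chips can be
split into pairs, each pair sharing a column. There are at most
$(k\ell)^{k\ell/2}$ pairings. Fix one, and let $R$ consist of $n$ chips from the
other rows, which have at least $km/2\ge n$ chips. Apply Lemma~\ref{switch} to
each pair in turn, with $\EE$ the event that every earlier pair shares a column.
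This event is closed, as the switchings move no chip of an earlier pair. So the
probability that every pair shares a column is at most $(2/n)^{k\ell/2}$. As
$n\ge m$,
\[
 \ex Y_\ell\le(e/\al)^\ell\,(2k\al)^{k\ell/2}=(K\al)^{(k/2-1)\ell}
\]
for a constant $K=K(k)>1$. Take $\delta=1/(2K)$. For $2\le\ell\le\delta m$ the
bound is at most $(K\ell/m)^{k-2}\,2^{-(\ell-2)/2}$, and these terms sum to
$O(m^{-(k-2)})$.
\end{proof}

For larger sets, put $q=\mu/(\mu-1)\in(1,2)$ and denote the two sides of
\eqref{key} by
\[
 F(p)=\pr\bigl(\Bin(Z,p)\text{ is even}\bigr)=\frac{1+\ex(1-2p)^Z}{2},
 \qquad
 S(p)=(p^q+\pb^q)^{\mu-1}.
\]
Given $\ell$, we choose
\begin{equation}\label{pdef}
 p=\frac{\al^{1/q}}{\al^{1/q}+\ab^{1/q}} .
\end{equation}
Then $p^q=\al\,(p^q+\pb^q)$, so $p^\mu=\al^{\mu-1}S(p)$, and likewise
$\pb^\mu=\ab^{\mu-1}S(p)$. Since $k\ell=\mu\al n$, we get the identity that
motivates this choice:
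\begin{equation}\label{identity}
 p^{k\ell}\,\pb^{\,km-k\ell}=S(p)^n\,e^{-(km-n)H(\al)} .
\end{equation}
Also, as the exponent $1/q$ in \eqref{pdef} decreases from $1$ to $1/2$, the
value of $p$ moves monotonically from $\al$ toward $1/2$, and at exponent $1/2$
we have $1-2p=(1-2\al)/(\sqrt{\al}+\sqrt{\ab})^2$. Therefore
\begin{equation}\label{between}
 p\text{ lies between }\al\text{ and }\tfrac12,
 \qquad |1-2p|\ge\tfrac12|1-2\al| .
\end{equation}

Independently for each $j$, let $U_j$ have law $\Bin(Z_j,p)$ given $Z_j$, and
let $V_j=Z_j-U_j$. Define
\[
 \TT=\Bigl\{\sum_jU_j=k\ell,\ \sum_jV_j=km-k\ell\Bigr\},\qquad
 \DD=\{\text{all }U_j\text{ are even}\},
\]
and $Q_\ell=\pr(\TT\mid\DD)$. For Theorem~\ref{main} we need only $Q_\ell\le1$.

\begin{lemma}\label{large}
For $1\le\ell\le m$, with $p$ as in \eqref{pdef},
\[
 \ex Y_\ell\le O(\sqrt n)\,Q_\ell\,e^{-(n-m)H(\al)}
 \Bigl(\frac{F(p)}{S(p)}\Bigr)^{n}.
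\]
\end{lemma}

Its exponent is that of Pittel and Sorkin's bound \cite[Section~4]{PSalt}, with
their parameters $(\zeta_1,\zeta_2)$ set to $(p,\pb)$.

\begin{proof}
Consider nonnegative integers $(u_j,v_j)_{j\le n}$ with $u_j+v_j\ge2$,
$\sum u_j=k\ell$ and $\sum v_j=km-k\ell$. The number of allocations in which
each column $j$ gets $u_j$ chips from the first $\ell$ rows and $v_j$ from the
rest is proportional to $\prod_j1/(u_j!\,v_j!)$. So is the probability that
$(U_j,V_j)=(u_j,v_j)$ for all $j$. Hence the first $\ell$ rows are critical with
probability $\pr(\DD\mid\TT)$. Since $\pr(\DD)=F(p)^n$,
\[
 \ex Y_\ell=\binom m\ell\frac{F(p)^n\,Q_\ell}{\pr(\TT)},
 \qquad
 \pr(\TT)=\pr\Bigl(\sum_jZ_j=km\Bigr)\binom{km}{k\ell}
 p^{k\ell}\,\pb^{\,km-k\ell}.
\]
By Stirling's formula,
$\binom m\ell\big/\binom{km}{k\ell}=O(1)\,e^{-(km-m)H(\al)}$: the square-root
factors cancel up to a constant, and for $\ell=m$ the ratio is $1$. Now
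substitute \eqref{llt} and \eqref{identity}.
\end{proof}

The next lemma is the strict form of \eqref{key}. It is proved in
Section~\ref{analysis}.

\begin{lemma}\label{parity}
With $\delta$ as in Lemma~\ref{small}, there is a $\gamma=\gamma(k,\e)>0$ such
that
\[
 F(p)\le S(p)\,e^{-4\gamma(1-2p)^2}
 \qquad\text{for all }p\in[\delta,1]\text{ and }\mu\in[2+\e,k].
\]
\end{lemma}

If $\al\ge\delta$ then $p\ge\delta$ by \eqref{between}. So
Lemmas~\ref{large} and~\ref{parity}, with \eqref{between}, give
\begin{equation}\label{final}
 \ex Y_\ell\le O(\sqrt n)\,Q_\ell\,
 \exp\bigl[-(n-m)H(\al)-\gamma n(1-2\al)^2\bigr],
 \qquad \delta m\le\ell\le m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{unsat} we may assume that $\lim m/n\in(2/k,1)$. The exponent in
\eqref{final} is at most $-(n-m)H(1/4)$ if $\al\in[1/4,3/4]$, and at most
$-\gamma n/4$ otherwise. Thus $\sum_{\ell\ge\delta m}\ex Y_\ell=e^{-\Omega(n)}$,
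with a constant depending on $\lim m/n$. Lemma~\ref{small} and
Corollary~\ref{transfer} complete the proof.
\end{proof}

\section{Comparison of $F$ and $S$ to prove Lemma~\ref{parity}}\label{analysis}

Put $x=1-2p$, $W=Z-2$ and $\nu=\ex W=\mu-2>0$, so that
\[
 2F(p)=1+x^2\,\ex x^W .
\]
Were $Z$ constant, \eqref{key} would be Young's convolution inequality for $\mu$
copies of the function $(\pb,p)$ on $\gftwo$. Randomness in $Z$ increases the
left side for $p\le1/2$, so we need to limit its effect.
Claim~\ref{geometric} says that $W$ is better than a geometric variable with the
same mean, whose generating function is $1/(1+\nu(1-x))$.
Claim~\ref{norm} says that even the geometric variable would do.

\begin{claim}\label{geometric}
For $-1\le x<1$,
\[
 \ex x^W<\frac1{1+\nu(1-|x|)} .
\]
\end{claim}

\begin{proof}
The function
\[
 h(j)=\frac{\pr(W>j)}{\pr(W=j)}
 =\sum_{i\ge1}\frac{\la^i}{(j+3)(j+4)\cdots(j+i+2)}
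\]
is strictly decreasing, and $\ex h(W)=\sum_{j\ge0}\pr(W>j)=\nu$. For $0\le x<1$,
the function $j\mapsto x^j$ is nonincreasing and nonconstant, so $h(W)$ and
$x^W$ have positive covariance. Therefore
\[
 \frac{1-\ex x^W}{1-x}=\sum_{j\ge0}\pr(W>j)\,x^j
 =\ex\bigl[h(W)\,x^W\bigr]>\nu\,\ex x^W,
\]
which rearranges to the claim. For $-1\le x<0$ we have $\ex x^W<\ex|x|^W$,
because $\pr(W=1)>0$. Then apply the previous case to $|x|$, or note that
$\ex|x|^W=1$ if $x=-1$.
\end{proof}

\begin{claim}\label{norm}
For $-1\le x\le1$,
\[
 2S(p)\ge1+\frac{x^2}{1+\nu(1-|x|)} .
\]
\end{claim}

\begin{proof}
By symmetry and continuity we may assume $0\le x<1$. Let
$r=q-1=1/(\mu-1)\in(0,1)$, $s=1-r$, and $z=p/\pb=(1-x)/(1+x)$. Since
$p^q+\pb^q=\pb^{\,r}(\pb+pz^r)$, Bernoulli's inequality gives
\[
 S(p)=\pb\,\bigl(1-p(1-z^r)\bigr)^{1/r}
 \ge\pb\,\Bigl(1-\frac pr(1-z^r)\Bigr).
\]
The function $\ln\frac{1+t}{1-t}$ is convex on $[0,1)$ and vanishes at $0$, so
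$z^{-s}\ge\frac{1+sx}{1-sx}$. Hence
\[
 1-z^r=1-z\cdot z^{-s}\le1-\frac{(1-x)(1+sx)}{(1+x)(1-sx)}
 =\frac{2rx}{(1+x)(1-sx)} .
\]
Combining these bounds, with $2p=1-x$ and $2\pb=1+x$,
\[
 2S(p)\ge1+x-\frac{x(1-x)}{1-sx}=1+\frac{rx^2}{1-sx}.
\]
Finally, $(1-sx)/r=(\mu-1)-(\mu-2)x=1+\nu(1-x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{parity}]
Both sides of Claim~\ref{geometric} are continuous in $(\mu,x)$. On the compact
set $[2+\e,k]\times[-1,1-2\delta]$ they therefore differ by at least a positive
constant, which we call $8\gamma$. With Claim~\ref{norm}, this gives
$F(p)\le S(p)-4\gamma x^2$. As $S(p)\le1$, the right side is at most
$S(p)(1-4\gamma x^2)\le S(p)e^{-4\gamma x^2}$.
\end{proof}

\section{The transition window}\label{window}

When $m$ is close to $n$, the polynomial factor in \eqref{final} matters for
$\al$ near $1/2$. There $Q_\ell$ is a point probability of a two-dimensional
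random walk, and has the expected order.

\begin{lemma}\label{walk}
If $\al\in[1/4,3/4]$, then $Q_\ell=O(1/n)$.
\end{lemma}

\begin{proof}
Given $\DD$, the pairs $(U_j,V_j)$ are still independent and identically
distributed. By \eqref{between}, $p\in[1/4,3/4]$, so each of the values $(2,0)$,
$(0,2)$, $(2,2)$ has probability at least some $\eta=\eta(k,\e)>0$. Let
$\varphi(s,t)$ be the characteristic function of one pair. Separating from it
the terms $\frac\eta2e^{2it}(1+e^{2is})$ and $\frac\eta2e^{2is}(1+e^{2it})$,
which account for mass $2\eta$, we find
\[
 |\varphi(s,t)|\le1-2\eta+\eta|\cos s|+\eta|\cos t|
 \le\exp\bigl[-\tfrac\eta2(\sin^2s+\sin^2t)\bigr].
\]
By Fourier inversion,
\[
 Q_\ell\le\Bigl(\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\eta n(\sin^2t)/2}\,dt\Bigr)^2
 =O(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Remark~\ref{unsat} we may assume \eqref{range}. By Lemma~\ref{small} and
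\eqref{final}, the terms with $\ell\le\delta m$ or $\al\notin[1/4,3/4]$
contribute $O(m^{-(k-2)})$ to $\sum_{\ell\ge2}\ex Y_\ell$.

For the other terms, let $y=1-2\al$ and $w=\min\{n-m,\gamma n/2\}$. From
$\ln t\le t-1$ we get
\[
 \ln2-H(\al)=\al\ln(2\al)+\ab\ln(2\ab)\le y^2,
\]
so $(n-m)H(\al)\ge wH(\al)\ge w\ln2-\gamma ny^2/2$. Then \eqref{final} and
Lemma~\ref{walk} give
\[
 \ex Y_\ell\le O(n^{-1/2})\,2^{-w}e^{-\gamma ny^2/2}.
\]
The values of $y$ are spaced $2/m\ge2/n$ apart, so these bounds sum to
$O(2^{-w})$. Since $2^{-w}\le2^{-(n-m)}+2^{-\gamma n/2}$, the theorem follows
from Corollary~\ref{transfer}.
\end{proof}

\section{The threshold for unconstrained $k$-XORSAT}\label{unconstrained}

For completeness we give the reduction of Dubois and Mandler~\cite{DM}, as
extended in \cite{DGMMPR,PSalt}. Repeatedly delete a variable that occurs in at
most one equation, together with that equation if there is one. Satisfiability
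is unchanged, and what remains is the \emph{2-core}. Conditioned on its sets of
rows and columns, a nonempty core is a uniformly random constrained instance.
This is because replacing it by any other constrained instance on those rows and
columns leaves the same deletions valid.

Let $g(\xi)=\xi/\bigl(k(1-e^{-\xi})^{k-1}\bigr)$ for $\xi>0$. We quote the size
of the core from Molloy~\cite[Theorem~1]{Molloy}; see also
\cite[Proposition~30]{AM} and \cite[Section~2]{DGMMPR}. If $m/n\to c>\min g$ and
$\xi$ is the largest solution of $g(\xi)=c$, then with probability $1-o(1)$ the
core has
\begin{equation}\label{core}
 \bigl(e^{-\xi}f(\xi)+o(1)\bigr)n\ \text{ variables and }\
 \bigl(\xi(1-e^{-\xi})/k+o(1)\bigr)n\ \text{ equations.}
\end{equation}
Its ratio of equations to variables is thus $\psi(\xi)/k+o(1)$.

\begin{theorem}\label{uncon}
Let $k\ge3$, $\la_k=\psi^{-1}(k)$ and $c_k^*=g(\la_k)$. As $n\to\infty$ with
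$m/n\to c$, the probability that a random unconstrained $k$-XORSAT instance is
satisfiable tends to $1$ if $c<c_k^*$, and to $0$ if $c>c_k^*$.
\end{theorem}

\begin{proof}
The function $\xi g'(\xi)/g(\xi)=1-(k-1)\xi/(e^\xi-1)$ is increasing. For
$\la=\la_k$, the equation $\psi(\la)=k$ and Claim~\ref{geometric} at $x=0$ give
\[
 \frac{(k-1)\la}{e^\la-1}=\frac{2(k-1)}{k}\,\pr(Z=2)<\frac2k<1 .
\]
So for some $\xi_0<\la_k$, the function $g$ is strictly increasing on
$[\xi_0,\infty)$, where it tends to infinity. Adding equations cannot make an
instance satisfiable, so we may assume $c>g(\xi_0)$. The largest solution of
$g(\xi)=c$ then has $\xi<\la_k$ if $c<c_k^*$, and $\xi>\la_k$ if $c>c_k^*$. The
limiting ratio $\psi(\xi)/k$ lies in $(2/k,1)$ in the first case and exceeds $1$
in the second. By \eqref{core}, we can apply Theorem~\ref{main} to the core.
\end{proof}

\end{document}
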